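\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\def\QQ{\mathbb Q}

\title{On the length of strings of consecutive smooth integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}\\[2pt]
Let $T_u(x)$ be the length of the longest string of consecutive integers in $[x,2x]$ having no prime factor greater than $x^{1/u}$. For fixed $u>1$, the construction of Balog and Wooley gives strings of length of order $\ln\ln\ln\ln x$. For $1<u\le 2$ we show that
$$
 T_u(x)\ge (1+o(1))\,(\ln\ln x)^{1/2}.
$$
For $u>2$ we improve the constant in their bound. We also show that constructions by factoring binomials cannot give a power of $\ln\ln x$ for any $u>2$.

\medskip
\noindent{\bf R\'esum\'e}\\[2pt]
{\bf Sur la longueur des suites d'entiers friables cons\'ecutifs.}
Notons $T_u(x)$ la longueur maximale d'une suite d'entiers cons\'ecutifs de $[x,2x]$ sans facteur premier sup\'erieur \`a $x^{1/u}$. La construction de Balog et Wooley fournit une longueur de l'ordre de $\ln\ln\ln\ln x$. Pour $1<u\le2$, nous obtenons $T_u(x)\ge(1+o(1))(\ln\ln x)^{1/2}$.

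\section{Introduction}
Let $P(n)$ be the largest prime factor of an integer $n\ge2$, let $\varphi$ be Euler's function, and let $\ln_k$ be the $k$-fold iterated logarithm. The letter $p$ always denotes a prime.

\medskip
{\bf Definition.} {\it An integer $n\ge2$ is \texttt{$y$-smooth} if $P(n)\le y$. For $u>1$, we denote by $T_u(x)$ the largest $t$ such that $[x,2x]$ contains $t$ consecutive $x^{1/u}$-smooth integers.}

\medskip
The question of finding long strings of smooth integers appears in the book of Erd\H os and Graham [4]. In 1976, Eggleton and Selfridge [3] found strings of five such integers for every $u$. In 1989, Hildebrand [6] proved that strings of length $t$ occur with positive lower density when $u<e^{1/(t-1)}$. For fixed $u$, this gives only bounded length. In 1998, Balog and Wooley [1] obtained unbounded length: for every fixed $u>1$,
\begin{equation}\label{BW}
 \limsup_{x\to\infty}\; T_u(x)/\ln_4 x>0 .
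\end{equation}
To our knowledge, the order $\ln_4x$ has not been improved for any fixed $u>1$. In \S2 we prove

\medskip
{\bf Theorem.} {\it Let $x\to\infty$. Then
\begin{equation}\label{A}
 T_u(x)\ge T_2(x)\ge (1+o(1))\,(\ln_2x)^{1/2}\qquad {\it for}\quad 1<u\le2,
\end{equation}
and
\begin{equation}\label{B}
 T_u(x)\ge (1+o(1))\,\frac{\ln_4x}{\ln (u/2)}\qquad {\it for\ fixed}\quad u>2 .
\end{equation}
Moreover, if $0<\varepsilon<1$ and $x\ge x_0(\varepsilon)$, then $[x,2x]$ contains at least $\exp((\ln x)^{\varepsilon})$ strings of $\lfloor(1-\varepsilon)(\ln_2x)^{1/2}\rfloor$ consecutive $\sqrt x$-smooth integers.}

\medskip
Both here and in [1], the members of a string are values of binomials $aY^D+b-j$, $1\le j\le t$, whose irreducible factors have degree at most $D/u$. For $u=2$ our construction gives $t\sim(\ln D)^{1/2}$. In \S3 we show that nothing comparable is possible for larger $u$.

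\medskip
{\bf Proposition.} {\it Fix $u>2$. Let $a,b\in\QQ$, $a\ne0$. Suppose that for $j=1,\dots,t$ all irreducible factors of $aY^D+b-j$ over $\QQ$ have degree at most $D/u$. Then $t\le(\ln_2D)^{o(1)}$ as $D\to\infty$, uniformly in $a$ and $b$.}

\medskip
{\bf Remark.} The choice of exponents by the Chinese Remainder Theorem in Lemma 2 is the method of [1]. Lemma 1 is a form of the classical Aurifeuillian factorization (see [9] and [5]). The new step is to centre the binomials at a rational point with a highly divisible denominator. This makes an Aurifeuillian factorization available for all members of the string at once. With the cyclotomic factorization alone, the argument gives only (\ref{B}) with $\ln u$ in place of $\ln(u/2)$.

The Theorem does not determine the order of $T_u(x)$, which a random model suggests to be $\ln x$. For $u>2$ it improves only the constant in (\ref{BW}).

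\section{Proof of the Theorem.}

{\bf Lemma 1.} {\it Let $c>1$ be an integer with $c\equiv1\pmod 4$, and let $k$ be an odd positive integer divisible by every prime factor of $c$. Let $w=cs^2$ with an integer $s\ge1$. Then}
$$
 P(w^k-1)\le(\sqrt w+1)^{\varphi(k)} .
$$

{\bf Proof.} Let $F$ be the $k$-th cyclotomic field, so that $[F:\QQ]=\varphi(k)$. Write $c=df^2$ with $d$ squarefree. Since $f$ is odd, $d\equiv1\pmod4$. Put $p^*=(-1)^{(p-1)/2}p$. The product $\prod_{p\mid d}p^*$ equals $\pm d$ and is congruent to $1$ modulo $4$, so it equals $d$.

The square of the quadratic Gauss sum modulo $p$ is $p^*$, and this sum lies in $F$ when $p\mid k$. Hence $\alpha=\sqrt w=sf\sqrt d$ is an algebraic integer of $F$. As $k$ is odd, $F$ contains all $2k$-th roots of unity. Thus we have the following factorization in $F$:
\begin{equation}\label{fact}
 w^k-1=\alpha^{2k}-1=\prod_{\xi^{2k}=1}(\alpha-\xi).
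\end{equation}
Taking norms, we see that each prime factor of $w^k-1$ divides one of the nonzero integers $N_{F/\QQ}(\alpha-\xi)$. Every conjugate of $\alpha-\xi$ has absolute value at most $\sqrt w+1$. Therefore $|N_{F/\QQ}(\alpha-\xi)|\le(\sqrt w+1)^{\varphi(k)}$. \hfill$\square$

\medskip
Let $t\ge2$, and put
\begin{equation}\label{cj}
 v=2\prod_{p\le t}p,\qquad c_j=1+jv\quad(1\le j\le t),\qquad C=c_1c_2\cdots c_t .
\end{equation}
Since $4\mid v$, we have $c_j\equiv1\pmod4$. A prime factor of $c_j$ does not divide $v$, and so it exceeds $t$. Such a prime cannot divide $c_i-c_j=(i-j)v$ for $i\ne j$. Thus $c_1,\dots,c_t$ are pairwise coprime. By the prime number theorem,
\begin{equation}\label{PNT}
 \ln v\sim t,\qquad \ln C=t\ln v+O(t\ln t)\sim t^2\qquad{\rm as}\quad t\to\infty .
\end{equation}

{\bf Lemma 2.} {\it Let $k_1,\dots,k_t$ be pairwise coprime odd positive integers such that every prime factor of $c_j$ divides $k_j$. Let $K=k_1k_2\cdots k_t$, and suppose that
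\begin{equation}\label{cond}
 \ln x\ge 2K\ln(8KvC).
\end{equation}
Then there are at least $\max\{1,\,x^{1/(2K)}/(16KvC)\}$ integers $n$ such that}
\begin{equation}\label{concl}
 x\le n-j\le2x\quad{\it and}\quad P(n-j)\le 2x^{\varphi(k_j)/(2k_j)}\qquad{\it for}\quad j=1,\dots,t .
\end{equation}

{\bf Proof.} The numbers $k_i$ and $2K/k_i$ are coprime. By the Chinese Remainder Theorem, there are integers $e_i\in[0,2K)$ with
\begin{equation}\label{ei}
 e_i\equiv1\pmod{k_i},\qquad e_i\equiv0\pmod{2K/k_i},\qquad i=1,\dots,t .
\end{equation}
Since $k_i\ge3$, the integer $e_i$ is positive. It is also even. Hence $e_i-1=(2f_i+1)k_i$ with an integer $f_i\ge0$. Put
$$
 A=c_1^{e_1}\cdots c_t^{e_t},\qquad y_0=\Big(\frac{3vx}{2A}\Big)^{1/(2K)} .
$$
From $A\le C^{2K}$ and (\ref{cond}), we get $y_0\ge x^{1/(2K)}/C\ge8Kv$. So the number of integers $y$ with
\begin{equation}\label{y}
 y\equiv1\pmod v,\qquad y_0\le y\le y_0\Big(1+\frac1{8K}\Big)
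\end{equation}
is at least $\lfloor y_0/(8Kv)\rfloor\ge\max\{1,\,x^{1/(2K)}/(16KvC)\}$. For each such $y$, let
$$
 Z=Ay^{2K},\qquad n=(Z-1)/v .
$$
All the numbers $c_1,\dots,c_t,y$ are congruent to $1$ modulo $v$, so $n$ is an integer. Distinct $y$ give distinct $n$. It remains to check (\ref{concl}).

By (\ref{y}) and the inequality $\exp(1/4)<4/3$, we have
\begin{equation}\label{Z}
 3vx/2\le Z\le2vx .
\end{equation}
Condition (\ref{cond}) implies $x\ge 8C>2t+2$. Hence $x\le n-j\le2x$ for $1\le j\le t$.

Fix $j$. By (\ref{ei}), $2k_j$ divides $e_i$ for every $i\ne j$. So
$$
 s_j=c_j^{f_j}\,y^{K/k_j}\prod_{i\ne j}c_i^{e_i/(2k_j)}
$$
is a positive integer. Let $w_j=c_js_j^2$. Comparing exponents, we obtain $w_j^{k_j}=Z/c_j$. Therefore
\begin{equation}\label{id}
 v(n-j)=Z-c_j=c_j\,(w_j^{k_j}-1).
\end{equation}
We have $\varphi(k_j)\ge2$, so $c_j\le w_j\le(\sqrt{w_j}+1)^{\varphi(k_j)}$. By (\ref{id}) and Lemma 1,
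$$
 P(n-j)\le(\sqrt{w_j}+1)^{\varphi(k_j)} .
$$
Now $\sqrt{w_j}\ge y\ge8K\ge8\varphi(k_j)$. Also $w_j^{k_j}\le2x$, by (\ref{Z}) and $c_j>v$. Thus
$$
 P(n-j)\le\exp(1/8)\,w_j^{\varphi(k_j)/2}\le\exp(1/8)\,(2x)^{\varphi(k_j)/(2k_j)}\le2x^{\varphi(k_j)/(2k_j)} ,
$$
which gives (\ref{concl}). \hfill$\square$

\medskip
We first treat the case $u=2$. Fix $0<\varepsilon<1$, and take
$$
 t=\lfloor(1-\varepsilon)(\ln_2x)^{1/2}\rfloor,\qquad k_j=c_j\quad(1\le j\le t).
$$
By (\ref{PNT}), we have $v\le C=K=(\ln x)^{(1-\varepsilon)^2+o(1)}$. Hence (\ref{cond}) holds for large $x$. In particular, $x^{1/(2k_j)}\ge x^{1/(2K)}\ge8$. Since $\varphi(k_j)\le k_j-1$, each $n$ given by Lemma 2 satisfies
$$
 P(n-j)\le2x^{1/2-1/(2k_j)}\le x^{1/2},\qquad j=1,\dots,t .
$$
The logarithm of the number of these $n$ is at least
$$
 \frac{\ln x}{2K}-\ln(16KvC)=(\ln x)^{\varepsilon(2-\varepsilon)+o(1)}\ge(\ln x)^{\varepsilon}
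$$
for large $x$. This is the last assertion of the Theorem. As $\varepsilon$ is arbitrary and $T_u(x)$ is non-increasing in $u$, we get (\ref{A}).

Now let $u>2$. Fix $\mu>u/2$ and $0<\varepsilon<1$, and take
$$
 t=\Big\lfloor(1-\varepsilon)\frac{\ln_4x}{\ln\mu}\Big\rfloor,\qquad
 z_j=c_t^{\,\mu^j}\quad(0\le j\le t),\qquad
 k_j=c_j\prod_{z_{j-1}<p\le z_j}p\quad(1\le j\le t).
$$
The primes in these products exceed $c_t$. So the $k_j$ are odd and pairwise coprime. By Mertens' theorem, uniformly in $j$,
\begin{equation}\label{Mert}
 \frac{\varphi(k_j)}{k_j}\le\prod_{z_{j-1}<p\le z_j}\Big(1-\frac1p\Big)
 =(1+o(1))\frac{\ln z_{j-1}}{\ln z_j}=\frac{1+o(1)}{\mu}.
\end{equation}
From (\ref{PNT}), we get
$$
 \ln_2z_t=t\ln\mu+O(\ln t)\le(1-\varepsilon+o(1))\ln_4x,\qquad{\rm and\ so}\qquad z_t=(\ln_2x)^{o(1)} .
$$
Chebyshev's estimate gives $\ln K=\ln C+O(z_t)=o(\ln_2x)$. Since $v\le C\le K$, condition (\ref{cond}) holds for large $x$. By Lemma 2 and (\ref{Mert}), the interval $[x,2x]$ contains $t$ consecutive integers whose prime factors are at most
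$$
 2x^{(1+o(1))/(2\mu)}\le x^{1/u}.
$$
Letting $\varepsilon\to0$ and $\mu\to u/2$, we obtain (\ref{B}). This completes the proof of the Theorem.

\section{Proof of the Proposition.}
Let $\Omega$ be the field generated over $\QQ$ by all roots of unity. We use the following known results.

\begin{itemize}
\item[(a)] (Capelli, see [8, Ch.~VI, Theorem 9.1].) Let $F$ be a field and $0\ne\gamma\in F$. The polynomial $Y^r-\gamma$ is irreducible over $F$ if $\gamma\notin F^p$ for all $p\mid r$ and, in the case $4\mid r$, also $\gamma\notin-4F^4$.
\item[(b)] (A special case of Schinzel [10, Theorem 2].) Let $0\ne q\in\QQ$. If $p$ is odd and $q\in\Omega^p$, then $q$ is the $p$-th power of a rational number. If $q\in\Omega^4$, then $q$ or $-q$ is a rational square.
\item[(c)] Four distinct rational squares are never in arithmetic progression (Fermat, Euler). For odd $p$, three distinct nonzero rational $p$-th powers are never in arithmetic progression (Darmon and Merel [2]).
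\item[(d)] Let $r_l(t)$ be the largest size of a subset of $\{1,\dots,t\}$ without an $l$-term arithmetic progression. Then $r_4(t)=o(t)$ (Szemer\'edi [11]), and $r_3(t)\ll t\exp(-(\ln t)^{\beta})$ for an absolute constant $\beta>0$ (Kelley and Meka [7]).
\end{itemize}

We may assume that $t$ is large. The numbers $a_j=(j-b)/a$ form a non-constant arithmetic progression. Let $J$ be the set of $j\in\{1,\dots,t\}$ for which neither $a_j$ nor $-a_j$ is a rational square. In particular, $a_j\ne0$ for $j\in J$. By (c) and (d), we have $|J|\ge t-2r_4(t)\ge t/2$.

Fix $j\in J$. Let $m=m_j$ be the largest odd divisor of $D$ such that $a_j=q^m$ with $q\in\QQ$, and put $r=D/m$. Then neither $q$ nor $-q$ is a rational square. By the maximality of $m$, the number $q$ is not a rational $p$-th power for any odd $p\mid r$. Let $\zeta$ be a primitive $m$-th root of unity, and let $F=\QQ(\zeta)$. Since $\zeta$ has roots of every order in $\Omega$, we obtain from (b) that
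\begin{equation}\label{notpower}
 \zeta q\notin\Omega^4,\qquad \zeta q\notin\Omega^p\quad{\rm for\ odd}\ p\mid r .
\end{equation}
Note also that $-4=(1+\sqrt{-1})^4\in\Omega^4$.

If $r$ is odd or $\zeta q\notin F^2$, then $Y^r-\zeta q$ is irreducible over $F$, by (a) and (\ref{notpower}). Otherwise $r$ is even and $\zeta q=\gamma^2$ with $\gamma\in F$. In this case (\ref{notpower}) gives $\gamma\notin\Omega^2$, and $\gamma\notin\Omega^p$ for odd $p\mid r$. So $Y^{r/2}-\gamma$ is irreducible over $F$, by (a).

In both cases there is a number $\theta$ with $\theta^r=\zeta q$ and $[F(\theta):F]\ge r/2$. We have $F\subseteq\QQ(\theta)$ and $\theta^D=a_j$. Hence $aY^D+b-j$ has an irreducible factor over $\QQ$ of degree at least $\varphi(m)D/(2m)$. By the hypothesis,
\begin{equation}\label{mj}
 m_j/\varphi(m_j)\ge u/2\qquad{\rm for}\quad j\in J .
\end{equation}

By (c), each odd prime divides $m_j$ for at most $r_3(t)$ values of $j\in J$. Using (\ref{mj}) and the estimate $D/\varphi(D)\ll\ln_2D$, we derive
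$$
 \frac t2\,\ln\frac u2\le\sum_{j\in J}\sum_{p\mid m_j}\ln\frac p{p-1}\le r_3(t)\ln\frac D{\varphi(D)}\ll r_3(t)\ln_3D .
$$
By (d), we get $(\ln t)^{\beta}\le\ln_4D+O_u(1)$. Therefore $\ln t=o(\ln_3D)$, and the Proposition follows.

\begin{thebibliography}{11}
\bibitem{1} A. Balog, T.D. Wooley, On strings of consecutive integers with no large prime factors, J. Austral. Math. Soc. Ser. A 64 (1998) 266--276.
\bibitem{2} H. Darmon, L. Merel, Winding quotients and some variants of Fermat's Last Theorem, J. Reine Angew. Math. 490 (1997) 81--100.
\bibitem{3} R.B. Eggleton, J.L. Selfridge, Consecutive integers with no large prime factors, J. Austral. Math. Soc. Ser. A 22 (1976) 1--11.
\bibitem{4} P. Erd\H os, R.L. Graham, Old and New Problems and Results in Combinatorial Number Theory, Monogr. Enseign. Math. 28, Geneva, 1980.
\bibitem{5} A. Granville, P. Pleasants, Aurifeuillian factorization, Math. Comp. 75 (2006) 497--508.
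\bibitem{6} A. Hildebrand, On integer sets containing strings of consecutive integers, Mathematika 36 (1989) 60--70.
\bibitem{7} Z. Kelley, R. Meka, Strong bounds for 3-progressions, in: Proc. 64th IEEE Symposium on Foundations of Computer Science, 2023, 933--973.
\bibitem{8} S. Lang, Algebra, revised third edition, Springer, New York, 2002.
\bibitem{9} A. Schinzel, On primitive prime factors of $a^n-b^n$, Proc. Cambridge Philos. Soc. 58 (1962) 555--562.
\bibitem{10} A. Schinzel, Abelian binomials, power residues and exponential congruences, Acta Arith. 32 (1977) 245--274.
\bibitem{11} E. Szemer\'edi, On sets of integers containing no four elements in arithmetic progression, Acta Math. Acad. Sci. Hungar. 20 (1969) 89--104.
\end{thebibliography}

\end{document}
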